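# Optimal stability of lens data in the anisotropic Calderón problem at high fixed frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the lens data of a non-trapping Riemannian metric with strictly convex boundary in terms of its Dirichlet-to-Neumann map at one large frequency $\lambda$. Consider metrics that are bounded in $C^N$ and agree near the boundary. If their maps differ in norm by $E\le\varepsilon_0\lambda$, then their lens data differ by at most $C(\lambda^{-2}E)^{1-1/N}+C\lambda^{-2}$. The previous bound in this class was $C\lambda^{-1/2}$. The exponent $1-1/N$ is optimal in every dimension. The power in the remainder is optimal too: we construct non-trapping metrics on a disc whose maps agree up to any prescribed power of $\lambda^{-1}$, while their lens data differ by $\lambda^{-2-\sigma}$, with $\sigma>0$ arbitrarily small. A local form of the estimate holds without convexity, non-trapping, or agreement near the boundary.

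## 1. Introduction and main results

### 1.1. Problem setting

Let $(M,g)$ be a smooth compact connected oriented Riemannian manifold with boundary, of dimension $n\ge2$. If $\lambda^2$ is not in the Dirichlet spectrum $\operatorname{Spec}(-\Delta_g)$, the Dirichlet-to-Neumann map (DN map) is
$$\Lambda_g^\lambda f=\partial_\nu u|_{\partial M},\qquad (-\Delta_g-\lambda^2)u=0,\quad u|_{\partial M}=f,$$
with $\nu$ the outward unit normal. Throughout, $h=\lambda^{-1}$ and $\|f\|_{H^1_h}^2=\|f\|_{L^2}^2+h^2\|df\|_{L^2}^2$, where the norms refer to a background metric $g_0$. For two metrics whose DN maps are defined at $\lambda$ we put
$$E=E_\lambda(g_1,g_2)=\|\Lambda_{g_1}^\lambda-\Lambda_{g_2}^\lambda\|_{H^1_h(\partial M)\to L^2(\partial M)}.$$

Suppose that $g$ is non-trapping and $\partial M$ is strictly convex. Each inward unit vector at the boundary generates a geodesic with a finite length $\ell_g$ and an exit vector $S_g$. The pair $(\ell_g,S_g)$ is the *lens data*. For metrics that agree near $\partial M$, set
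$$d_{\rm lens}(g_1,g_2)=\sup_{\partial_-SM}\big(|\ell_{g_1}-\ell_{g_2}|+d_{\rm Sas}(S_{g_1},S_{g_2})\big),$$
where $d_{\rm Sas}$ is the Sasaki distance.

Let $g_0$ be non-trapping with strictly convex boundary. As in [CKSU], let $\mathcal M_{N,B,\delta,T}(g_0)$ consist of the smooth metrics $g$ such that

- $\|g-g_0\|_{C^N}\le B$ and $B^{-1}g_0\le g\le Bg_0$;
- $g=g_0$ within distance $\delta$ of $\partial M$;
- every geodesic of $g$ has length at most $T$.

Cekić, Krupchyk, Sahoo and Uhlmann [CKSU, Theorem 1.2] proved that in this class, for $N$ and $\lambda$ large,
$$E\le\varepsilon_0\lambda\quad\Longrightarrow\quad d_{\rm lens}(g_1,g_2)\le C\lambda^{-1/2}.\tag{1.1}$$
They also stated that they expect a Hölder estimate. Our first result provides one.

**Theorem 1.1.** *There is $N_0=N_0(n)$ such that for every integer $N\ge N_0$ and all $B>1$, $\delta,T>0$ there are $\lambda_0,\varepsilon_0,C>0$ with the following property. If $g_1,g_2\in\mathcal M_{N,B,\delta,T}(g_0)$, $\lambda\ge\lambda_0$ and $E\le\varepsilon_0\lambda$, then*
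$$d_{\rm lens}(g_1,g_2)\le C(\lambda^{-2}E)^{1-1/N}+C\lambda^{-2}.\tag{1.2}$$
*In particular, $\lambda^{-1/2}$ can be replaced by $\lambda^{-1+1/N}$ in (1.1).*

### 1.2. Optimality

The next two theorems concern the two terms of (1.2). In both, it is part of the assertion that the DN maps are defined.

**Theorem 1.2.** *For each $n\ge2$ there are a non-trapping metric $g_0$ with strictly convex boundary on the $n$-ball, constants $\delta,T>0$, and a sequence of frequencies tending to infinity, such that the following holds. Given $N\ge3$ and $B>1$, there is $c>0$ such that for all large $\lambda$ in the sequence and all $0<E_0\le\lambda$, some $g\in\mathcal M_{N,B,\delta,T}(g_0)$ satisfies*
$$E_\lambda(g,g_0)\le E_0,\qquad d_{\rm lens}(g,g_0)\ge c(\lambda^{-2}E_0)^{1-1/N}.$$

Thus (1.2) is sharp up to a constant in the whole range $1\le E\le\varepsilon_0\lambda$, and $\lambda^{-1+1/N}$ is the exact rate in (1.1).

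One might hope that the remainder in (1.2) becomes any negative power of $\lambda$ when $N$ is large. This is false.

**Theorem 1.3.** *There are a non-trapping metric $g_0$ with strictly convex boundary on a two-dimensional disc and constants $\delta,T>0$ such that the following holds. Let $N\ge2$, $B>1$ and $K,\sigma>0$. For all sufficiently large $\lambda$ with $\operatorname{dist}(\lambda^2,\operatorname{Spec}(-\Delta_{g_0}))\ge\lambda^{-1}$, some $g\in\mathcal M_{N,B,\delta,T}(g_0)$ satisfies*
$$E_\lambda(g,g_0)\le\lambda^{-K},\qquad d_{\rm lens}(g,g_0)\ge\lambda^{-2-\sigma}.$$

By Weyl's law there are arbitrarily large such $\lambda$. Hence no estimate $d_{\rm lens}\le C\lambda^aE^\theta+C\lambda^{-b}$ with $\theta>0$ and $b>2$ holds in this class, whatever $a$ and $N$ are. We do not know whether such examples exist when $n\ge3$.

### 1.3. General geometries

Now let $g$ and $g_0$ be arbitrary. For $z=(x,\xi)\in T^*\partial M$ with $|\xi|_g<1$, let $\gamma_z$ be the unit speed geodesic entering at $x$ with tangential momentum $\xi$. Let $\ell_g(z)$ be its first return time to $\partial M$, and let $\kappa_g(z)\in T^*\partial M$ be its position and tangential momentum at that time. We call $z$ *$\rho$-regular* if
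$$\ell_g(z)\le\rho^{-1},\qquad d_g(\gamma_z(t),\partial M)\ge\rho\min(t,\ell_g(z)-t)\quad(0\le t\le\ell_g(z)).$$
Every geodesic that returns transversally is $\rho$-regular for some $\rho>0$.

In place of non-trapping we assume polynomial solvability at the frequency $\lambda$:

$(\mathrm R_L)$ For each $F\in L^2(M)$, the equation $(-\Delta_g-\lambda^2)v=F$ has a solution with $\|v\|_{H^2}\le\lambda^L\|F\|_{L^2}$.

No boundary condition is imposed. For $L\ge1$ and large $\lambda$, this holds for any metric with $\operatorname{dist}(\lambda^2,\operatorname{Spec}(-\Delta_g))\ge\lambda^{3-L}$; compare [KMSSS].

**Theorem 1.4.** *For each $L\ge1$ there is $N_0(n,L)$ such that for $N\ge N_0$, $B>1$ and $\rho>0$ there are $\lambda_0,\varepsilon_0,C>0$ with the following property. Let $g_1,g_2$ satisfy $\|g_j\|_{C^N}\le B$, $g_j\ge B^{-1}g_0$, and $(\mathrm R_L)$ at a frequency $\lambda\ge\lambda_0$ with $E\le\varepsilon_0\lambda$. Let $z_0$ be $\rho$-regular for both metrics. Then there is $\ell_0\in\mathbb R$ such that, on the ball of radius $C^{-1}$ about $z_0$,*
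$$d(\kappa_{g_1},\kappa_{g_2})+|\ell_{g_1}-\ell_{g_2}-\ell_0|\le C\big(\lambda^{-2}(1+E)\big)^{1-1/N}.\tag{1.3}$$
*If $g_1=g_2$ within distance $\rho$ of $\partial M$, the right side may be replaced by that of (1.2).*

The constants depend on $\rho$. We make no claim of uniformity at glancing directions when the metrics differ near the boundary.

### 1.4. State of the art and previous work

Uniqueness is now known in general for $n\ge3$. It was proved at zero frequency in [OAI], and at every fixed frequency by Cârstea, Feizmohammadi, Krupchyk and Uhlmann [CFKU, Corollary 1.2]. These theorems are qualitative, and we do not use them.

At a large fixed frequency, potentials on a known manifold were recovered in [UW] and [MSS], and the passage from the DN map to the lens data is due to [CKSU]. Nicoleau [N] proved a related qualitative result for the semiclassical scattering matrix.

The closest work after [CKSU] is that of Wang and Liao [WL]. They consider metrics $c|dx|^2$ on $\mathbb R^3$ with $2c+x\cdot\nabla c>0$, and prove a Hölder estimate for $c$, hence for the lens data. Their exponent is any number below one, and their remainder is any negative power of $\lambda$. Like us, they read the phase of a beam at its exit point and remove the first order effect of the displaced endpoint. They close the estimate using lens rigidity and the stable inversion of the X-ray transform under a convex foliation. Our proof uses neither, and Theorem 1.3 shows that their remainder is not available for all non-trapping metrics.

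In two dimensions, conjugate points make the X-ray transform unstable [MSU]. Qiu, Xu, Zhao and Zhao [QXZZ] constructed non-trapping planar media for which high frequency data give no algebraic estimate for the medium. Theorem 1.3 is a different statement, since it separates the lens data, and instability for the medium does not rule out stability for the lens data.

### 1.5. Proof ideas

Following [CKSU], we pair two Gaussian beams with the same initial data in a boundary identity. The modulus of the outgoing overlap places the two exit vectors within $O(h^{1/2})$ of each other. Its argument is, to leading order, $f/h$, where $f$ is a corrected difference of travel times. The differential of $f$ determines the difference of the exit vectors, so a bound for $f$ improves the first bound by interpolation. A parity argument shows that the first error which cannot be absorbed is $h^2$ times a function bounded in $C^1$. This is why $\lambda^{-2}$ enters (1.2) without loss.

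The difficulty in Theorem 1.2 is that nearby Dirichlet eigenvalues amplify $E$. We use an average of hemispheres, on which the eigenvalues of all modes that reach the centre form separated clusters.

For Theorem 1.3 we deform a weak lens by an infinitesimal double Moutard transformation. For the double transformation see [TT], and for transparent potentials in the plane see [GN]. The identity we use is a wave analogue of the Pestov–Uhlmann commutator formula [PU]. A pair of conjugate points makes the deformation invisible from the boundary, as in [MSU]. At the chosen frequency the cancellation holds to high order, but for rays it fails at order $h^2$.

## 2. Preliminaries

### 2.1. Resolvent estimates

For a non-trapping metric and large $\lambda$, the equation in $(\mathrm R_L)$ has a solution with $\|v\|_{H^2}\le C\lambda\|F\|_{L^2}$ [MSS, Proposition 3.1]. This is uniform over $\mathcal M_{N,B,\delta,T}(g_0)$ for large $N$ [CKSU, §5.1]. Thus $(\mathrm R_2)$ holds on that class.

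We also need a planar estimate [GPS, Theorem 2.19(ii), Remark 2.21]. Let $c$ be smooth on $\mathbb R^2$ and equal to $1$ outside a disc $\mathbb D$, with $\frac12\le c\le2$ and $2c+x\cdot\nabla c\ge1$. Then the outgoing inverse $\mathcal R_c$ of $-h^2\Delta-c$ has norm $O(h^{-1})$ on $L^2(\mathbb D)$, uniformly in $c$. Applying this on a larger disc and using elliptic regularity, we get an absolute exponent $C_*$ such that
$$\|\mathcal R_cF\|_{C^1(\mathbb D)}\le Ch^{-C_*}\|F\|_{L^\infty},\qquad\operatorname{supp}F\subset\mathbb D.\tag{2.1}$$

### 2.2. Integral identity

Write $P_j=-h^2\Delta_{g_j}-1$, $\varepsilon=hE$, and
$$\mathcal W(u,v)=-ih\int_{\partial M}(\partial_{\nu_1}u\,\bar v-u\,\partial_{\nu_2}\bar v)\,dS_{g_2}.$$
If $u_j\in H^2(M)$ and $P_ju_j=0$, the symmetry of $\Lambda_{g_2}^\lambda$ gives
$$|\mathcal W(u_1,u_2)|=h\big|\langle(\Lambda_{g_1}^\lambda-\Lambda_{g_2}^\lambda)u_1,u_2\rangle\big|\le C\varepsilon\|u_1\|_{H^1_h(\partial M)}\|u_2\|_{L^2(\partial M)}.\tag{2.2}$$
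For fixed $\lambda$, the map $\Lambda_g^\lambda$ is a pseudodifferential operator with principal symbol $|\xi|_g$ [LU]. Testing on functions whose frequency tends to infinity, we obtain
$$\big||\xi|_{g_1}-|\xi|_{g_2}\big|\le\varepsilon|\xi|_{g_0},\qquad\xi\in T^*\partial M.\tag{2.3}$$

### 2.3. Geometric identities

Let $g$ satisfy the bounds of Theorem 1.4, and let $z_0$ be $\rho$-regular. By transversality, all points of a ball of uniform radius about $z_0$ are $\rho/2$-regular. The geodesic vector field is bounded in $C^{N-1}$, and so are $\ell_g$ and $\kappa_g$ on this ball, by the implicit function theorem.

Write $\kappa_g(x,\xi)=(y,\eta)$ in boundary coordinates. The first variation of length gives
$$d\ell_g=\eta\cdot dy-\xi\cdot dx;\tag{2.4}$$
see also [CKSU, Proposition 2.5]. For a variation $g_t$ of the metric with $z$ fixed, it gives
$$\partial_t\ell_{g_t}=\eta\cdot\partial_ty+\frac12\int_{\gamma_z}(\partial_tg_t)(\dot\gamma_z,\dot\gamma_z).\tag{2.5}$$

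### 2.4. Interpolation

**Lemma 2.1.** *Let $\mathcal B'\Subset\mathcal B$ be Euclidean balls. Suppose that $D=\mathsf A\nabla e+D'$ on $\mathcal B$, where the vector field $D$ is bounded in $C^{N-1}$ and the matrix $\mathsf A$ is bounded in $C^1$. Then*
$$\sup_{\mathcal B'}|D|\le C\sup_{\mathcal B}|e|^{1-1/N}+C\sup_{\mathcal B}|D'|.$$

*Proof.* Let $\varphi_r$ be a compactly supported mollifier at scale $r$ whose moments of orders $1,\dots,N-2$ vanish. For small $r$ we have $|D-D*\varphi_r|\le Cr^{N-1}$ on $\mathcal B'$. One integration by parts gives $|D*\varphi_r|\le Cr^{-1}\sup|e|+C\sup|D'|$. If $\sup|e|$ is small, we optimise in $r$. Otherwise the claim follows from the boundedness of $D$. $\square$

## 3. Gaussian beams with uniform estimates

We use the standard construction in the following form; see [R], [MSS, Section 6] and [CKSU, Section 3 and §5.1].

**Proposition 3.1.** *Fix $J$, let $N$ be large in terms of $n$ and $J$, and let $z=(x,\xi)$ range over a small ball as in §2.3. There are functions $\phi_z$, supported in a tube of small fixed radius about $\gamma_z$, which are locally sums of terms $h^{-(n-1)/4}e^{i\Phi/h}a$, one for each passage of the geodesic. Here $a=a_0+ha_1+\cdots$ is a polynomial in $h$, and:*

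1. *Each term solves $(-h^2\Delta_g-1)\phi=O(h^J)$ uniformly.*
2. *$\Phi(\gamma_z(t))=t$, $\nabla\Phi(\gamma_z(t))=\dot\gamma_z(t)$, and $\operatorname{Im}\Phi$ is comparable to the squared distance from the passage.*
3. *Along $\gamma_z$, the graph of $\nabla^2\Phi$ is transported by the linearised geodesic flow (the Riccati equation), and $2\dot a_0+(\Delta_g\Phi)a_0=0$.*
4. *At the entry point, $a_0=1$ and $\Phi|_{\partial M}(y)=\xi\cdot(y-x)+\frac i2|y-x|^2+O(|y-x|^3)$.*
5. *In a uniform collar, $\phi_z=\phi_z^-+\phi_z^+$, the two terms belonging to the entry and the exit.*

The phases and amplitudes are obtained by solving ordinary differential equations along $\gamma_z$. They therefore depend smoothly on $z$ and on parameters in the metric. Any fixed number of their derivatives is bounded in terms of finitely many derivatives of the metric.

Put $s=h^{1/2}$, $(y^-,\eta^-,\ell^-)=(x,\xi,0)$ and $(y^+,\eta^+,\ell^+)=(\kappa_g(z),\ell_g(z))$.

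**Lemma 3.2.** *On $\partial M$,*
$$\phi_z^\pm(y)=h^{-\frac{n-1}4}e^{i(\ell^\pm+\eta^\pm\cdot(y-y^\pm))/h}\,U^\pm\Big(z,\frac{y-y^\pm}s,s\Big),\tag{3.1}$$
*and $-ih\partial_\nu\phi_z^\pm$ has the same form with a function $V^\pm$. The functions $U^\pm(z,Y,s)$ and $V^\pm(z,Y,s)$ are smooth for $|s|\le1$ and invariant under $(Y,s)\mapsto(-Y,-s)$. For large $N$, any fixed number of their derivatives are $O(e^{-c|Y|^2})$. Moreover,*
$$U^\pm(z,Y,0)=a_0^\pm e^{\frac i2H^\pm Y\cdot Y},\qquad V^\pm(z,Y,0)=\langle\dot\gamma_z,\nu\rangle\,U^\pm(z,Y,0),$$
*where $H^-=iI$, $a_0^-=1$, and*
$$H^+=ZA^{-1},\qquad(a_0^+)^2\det A\in\mathbb R\setminus\{0\},\qquad\binom AZ:=d\kappa_g(z)\binom I{iI}.\tag{3.2}$$

*Proof.* Write $\Phi^\pm(y^\pm+v)=\ell^\pm+\eta^\pm\cdot v+\Psi(z,v)v\cdot v$ with a smooth matrix $\Psi$. By transversality, the last term has imaginary part at least $c|v|^2$. Then
$$U^\pm(z,Y,s)=e^{i\Psi(z,sY)Y\cdot Y}a^\pm(y^\pm+sY)\big|_{h=s^2}.$$
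For $V^\pm$, replace $a$ by $a\,\partial_\nu\Phi-ih\,\partial_\nu a$. This proves everything except (3.2).

By item 3, $d\kappa_g$ maps the graph of $H^-$ onto the graph of $H^+$, so $H^+=ZA^{-1}$. The fields $\dot\gamma_z$ and $\mathcal J_k=(\partial_{x_k}+i\partial_{\xi_k})\gamma_z$ all solve $\nabla_t\mathcal J=(\nabla^2\Phi)\mathcal J$. Hence their determinant in a parallel orthonormal frame has logarithmic derivative $\Delta_g\Phi$, and
$$a_0^2\det(\dot\gamma_z,\mathcal J_1,\dots,\mathcal J_{n-1})$$
is constant. At the entry it is real and nonzero. At the exit, $\mathcal J_k$ is the $k$-th column of $A$ plus a multiple of $\dot\gamma_z$. So the constant is a nonzero real multiple of $(a_0^+)^2\det A$. $\square$

The same proof gives the form (3.1) for $\phi_z$ and $h\nabla\phi_z$ on any hypersurface transversal to $\gamma_z$, with smooth dependence on parameters in the metric.

## 4. Main proof: the phase of the outgoing overlap

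*Proof of Theorem 1.4.* Let $\phi_1,\phi_2$ be the beams of the two metrics with the same $z$, and with $J\ge L+4$. Here $z$ ranges over a small ball $\mathcal B_0$ of uniform radius about $z_0$. Set
$$\mu=\varepsilon+h\ \text{ in general},\qquad\mu=\varepsilon+h^2\ \text{ if }g_1=g_2\text{ near }\partial M.$$
By $(\mathrm R_L)$, the beams differ from exact solutions by $O(h^2)$ in $H^2(M)$. They are bounded in $H^1_h(\partial M)$, so (2.2) gives
$$\mathcal W(\phi_1,\phi_2)=O(\varepsilon+h^2).\tag{4.1}$$

*Step 1: the mixed terms are $O(\mu)$.* Identify the collars of the two metrics by their boundary normal coordinates, and let $\chi(x_n)$ be a cutoff equal to $1$ near $x_n=0$. Green's formula for $P_2$ gives
$$\mathcal W(\phi_1^+,\phi_2^-)=\frac ih\int\big(\chi(P_2-P_1)\phi_1^++[P_2,\chi]\phi_1^+\big)\overline{\phi_2^-}\,dV_{g_2}+O(h^2).$$
The integral has the form $h^{-(n-1)/2}\int e^{i\Theta/h}b\,dx$, with $\Theta=\Phi_1^+-\overline{\Phi_2^-}$ and $b$ bounded in $C^3$. One ray is leaving and the other is entering, so $|\partial_{x_n}\Theta|\ge c$ on $\operatorname{supp}b$. Also, $h^{-(n-1)/2}|e^{i\Theta/h}|$ has bounded integral over each slice $x_n=\text{const}$ of this support.

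By (2.3), $b=O(\varepsilon+h)$ at $x_n=0$. Two integrations by parts in $x_n$ then give $\mathcal W(\phi_1^+,\phi_2^-)=O(\varepsilon+h)$. If the metrics agree near the boundary, $b$ vanishes near $x_n=0$, and three integrations give $O(h^2)$. The other mixed term is treated in the same way. Thus
$$\mathcal W(\phi_1^+,\phi_2^+)=-\mathcal W(\phi_1^-,\phi_2^-)+O(\mu).\tag{4.2}$$

*Step 2: the modulus of the overlap.* By Lemma 3.2, $-\mathcal W(\phi_1^-,\phi_2^-)=G^-(z,s)$, where $G^-$ is smooth and even in $s$, and $G^-(z,0)\ge c>0$. For small $\varepsilon_0$ and large $\lambda_0$, the left side of (4.2) is therefore bounded away from zero.

Write $\kappa_{g_j}=(y_j,\eta_j)$. Gaussian decay forces $d(y_1,y_2)\le Cs$, so both exit points lie in one chart. Define
$$D=\kappa_{g_1}-\kappa_{g_2},\qquad(\hat y,\hat\eta)=\tfrac12(\kappa_{g_1}+\kappa_{g_2}),\qquad f=\ell_{g_1}-\ell_{g_2}-\hat\eta\cdot(y_1-y_2).$$
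Substituting $y=\hat y+sY$ in (3.1), we find
$$\mathcal W(\phi_1^+,\phi_2^+)=e^{if/h}\,G(z,D/s,s).\tag{4.3}$$
Here, for $\zeta=(\zeta',\zeta'')\in\mathbb R^{2n-2}$,
$$G(z,\zeta,s)=\int e^{i\zeta''\cdot Y}\big(V_1^+\overline{U_2^+}+U_1^+\overline{V_2^+}\big)\,\mathsf m(\hat y+sY)\,dY.$$
The functions with index $1$ are evaluated at $(z,Y-\zeta'/2,s)$, those with index $2$ at $(z,Y+\zeta'/2,s)$, and $\mathsf m$ is the density of $dS_{g_2}$.

Integration by parts gives $|G|\le C/|\zeta''|$. Hence
$$|D|\le Ch^{1/2}\quad\text{on }\mathcal B_0,\tag{4.4}$$
which is the accuracy obtained in [CKSU]. Since $D$ is bounded in $C^{N-1}$, on every ball of uniform radius we also have
$$\sup|dD|\le C(\sup|D|)^{1-\frac1{N-1}}.\tag{4.5}$$
In particular, $dD$ is small.

*Step 3: the argument of the overlap.* We treat $\zeta$ as an independent variable. The function $G$ is smooth, with uniform bounds on the finitely many derivatives used below. The substitution $Y\mapsto-Y$ shows that
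$$G(z,-\zeta,-s)=G(z,\zeta,s).$$
At $s=0$ the integral is Gaussian, so $G(z,\zeta,0)=G_0(z)e^{Q_z(\zeta)}$, where $|G_0|\ge c$ and $Q_z$ is a quadratic form with bounded coefficients. For bounded $\zeta$ and small $s$ we can therefore define
$$\mathcal L(z,\zeta,s)=\operatorname{Im}\log\frac{G(z,\zeta,s)}{G_0(z)}-\operatorname{Im}\log\frac{G^-(z,s)}{G^-(z,0)},\qquad\mathcal L(z,0,0)=0.$$
This function is smooth and even in $(\zeta,s)$. Taylor's formula gives
$$\mathcal L=s^2b(z)+O(|\zeta|^2+|\zeta||s|+s^4),\qquad\|b\|_{C^1}\le C.\tag{4.6}$$

It remains to consider $G_0$. It is a positive multiple of $a_{0,1}^+\overline{a_{0,2}^+}\det(-i(H_1^+-\overline{H_2^+}))^{-1/2}$. By (3.2), $G_0^4$ is a positive multiple of
$$\det\big(-i(A_2^*Z_1-Z_2^*A_1)\big)^{-2}.$$
This determinant is a polynomial in $d\kappa_{g_1}$ and $d\kappa_{g_2}$. When the two are equal, it is $2^{n-1}$, because they are symplectic. Thus $G_0^4=|G_0|^4e^{i\beta}$ with $\beta$ continuous and $\beta=O(|dD|)$.

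Taking arguments of the fourth powers in (4.2) and (4.3), we obtain
$$4f/h+\beta+4\mathcal L(z,D/s,s)\in2\pi\mathbb Z+O(\mu).$$
The left side is continuous in $z$, and $\mu$ is small, so the integer is constant on $\mathcal B_0$. By (4.6), there is a constant $\ell_0$ such that
$$e:=f-\ell_0+h^2b=O\big(h\mu+|D|^2+h|D|+h|dD|\big).\tag{4.7}$$

*Step 4: exit points and directions.* By (2.4),
$$df=(\eta_1-\eta_2)\cdot d\hat y-(y_1-y_2)\cdot d\hat\eta.$$
The matrix $d(\hat y,\hat\eta)=d\kappa_{g_1}-\frac12dD$ is uniformly invertible. Hence
$$D=\mathsf A\nabla f=\mathsf A\nabla e+O(h^2),\qquad\|\mathsf A\|_{C^1}\le C.$$
Let $\mathcal B_j$ be the concentric ball with $2^{-j}$ times the radius of $\mathcal B_0$, and put
$$X_j=h^2+\sup_{\mathcal B_j}|D|,\qquad\Upsilon=(h\mu)^{1-1/N}+h^2.$$
We have $h^2\le X_j\le Ch^{1/2}$. For $N\ge7$, (4.5) and (4.7) give
$$\sup_{\mathcal B_j}|e|^{1-1/N}\le C\big(\Upsilon+X_j^{2-2/N}+h^{1-1/N}X_j^{1-2/N}\big)\le C(\Upsilon+h^{1/4}X_j).\tag{4.8}$$
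By Lemma 2.1, $X_{j+1}\le C(\Upsilon+h^{1/4}X_j)$. After six iterations,
$$X_6\le C\Upsilon+Ch^{3/2}X_0\le C\Upsilon.$$

*Step 5: travel times.* By (4.8), $|e|\le C\Upsilon$ on $\mathcal B_6$. Therefore
$$\ell_{g_1}-\ell_{g_2}-\ell_0=e-h^2b+\hat\eta\cdot(y_1-y_2)=O(\Upsilon).$$
Finally, $h\mu=h^2(1+E)$ in general, and $h\mu=h^2E+h^3$ if the metrics agree near the boundary. This gives both assertions. $\square$

*Proof of Theorem 1.1.* Condition $(\mathrm R_2)$ holds by §2.1. By strict convexity there is $\theta_0>0$ such that geodesics making an angle at most $2\theta_0$ with $\partial M$ stay in the common collar. For these, the lens data coincide.

For small $\delta_0>0$, the function $\min(d_g(\gamma(t),\partial M),\delta_0)$ is concave along every geodesic, since the hypersurfaces parallel to $\partial M$ in the collar are strictly convex. If the entry angle is at least $\theta_0$, its maximum is bounded below. As lengths are at most $T$, these geodesics are $\rho$-regular with a uniform $\rho$.

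We apply the second assertion of Theorem 1.4 at each of them. Away from glancing directions, distances in $T^*\partial M$ and Sasaki distances are comparable, so the scattering maps satisfy (1.2). Each such direction is joined to one of angle $\theta_0$ by a bounded number of overlapping balls, centred in the same fibre. The constants $\ell_0$ of consecutive balls differ by $O(\Upsilon)$, and the last one is $O(\Upsilon)$. This proves (1.2) for the travel times. $\square$

## 5. Optimality of the exponent

### 5.1. A metric with clustered eigenvalues

Choose $0\le\beta\in C^\infty([0,1])$ vanishing on $[0,\frac12]$, with $\beta(1)>0$ and $\int_0^1\beta(u)(1-u^2)^{-1/2}du=1$. Set
$$a(r)=\int_0^{\pi/2}\beta\Big(\sqrt{r^2\cos^2\alpha+\sin^2\alpha}\Big)d\alpha=\int_r^1\frac{u\,\beta(u)\,du}{\sqrt{(u^2-r^2)(1-u^2)}}.$$
This is a positive smooth function of $r^2$, and $a(0)=1$. Thus
$$g_0=a(r)^2dr^2+r^2g_{\mathbb S^{n-1}}$$
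is a smooth metric on the unit ball. All spheres $r=\text{const}$ are strictly convex, so $g_0$ is non-trapping.

Since $\int_p^u\frac{\sqrt{r^2-p^2}}{r\sqrt{u^2-r^2}}dr=\frac\pi2(1-p/u)$, Fubini's theorem gives
$$W(p):=\int_p^1a(r)\sqrt{1-p^2/r^2}\,dr=W(0)-\frac{\pi p}2,\qquad0\le p\le\tfrac12.\tag{5.1}$$
For spherical harmonics of degree $l$, put $m=l+\frac{n-2}2$.

**Lemma 5.1.** *The Dirichlet eigenvalues $\mu^2$ of $-\Delta_{g_0}$ that belong to sectors with $m\le\mu/2$ satisfy*
$$\mu W(0)\in\tfrac\pi4(n-1)+\tfrac\pi2\mathbb Z+o(1)\qquad(\mu\to\infty).$$

*Proof.* Let $d\tau=a\,dr/r$, with $\tau\in(-\infty,0]$. If $r^{-(n-2)/2}y$ is the radial part of an eigenfunction, then
$$y''+(\mu^2r^2-m^2+r^2V(r))y=0$$
for a fixed smooth function $V$. By (5.1), it suffices to show that the regular solution, suitably normalised, satisfies
$$y(0)=\cos(\mu W(m/\mu)-\pi/4)+o(1).\tag{5.2}$$
Passing to subsequences, we may assume that $m\to\infty$ or that $m$ is constant.

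In the first case, put $p=m/\mu$ and $F=r^2/p^2-1$, so that the equation is $y''+m^2Fy+r^2Vy=0$. The region $p/2\le r\le3p/2$ has $\tau$-length comparable to $1$. On it, $F$ is bounded in $C^\infty$ and $F'\ge c$, so the Airy connection formula holds uniformly [O, Chapter 11]. On the two remaining intervals, the relative error of the Liouville–Green approximation [O, Chapter 6] is at most
$$\frac Cm\int\Big(|F|^{-1/4}\big|(|F|^{-1/4})''\big|+r^2|F|^{-1/2}\Big)d\tau=O(m^{-1}).$$
Since $m\int_{F>0}F^{1/2}d\tau=\mu W(p)$, we get (5.2).

In the second case, as a function of $X=\mu r$, the regular solution converges in $C^1_{\rm loc}(0,\infty)$ to the Bessel function $J_m(X)$. On $X\ge X_0$, the Liouville–Green approximation with phase $\mu\int a\,dr$ has relative error $O(X_0^{-1})$. Matching at $X_0$ and letting $X_0\to\infty$ gives the phase $\mu W(0)-\pi m/2-\pi/4$. This is again (5.2). $\square$

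We choose frequencies $\lambda\to\infty$ with
$$\operatorname{dist}\big(\lambda W(0),\tfrac\pi4n+\tfrac\pi2\mathbb Z\big)\le\tfrac\pi8,\qquad\operatorname{dist}(\lambda^2,\operatorname{Spec}(-\Delta_{g_0}))\ge\lambda^{-n}.\tag{5.3}$$
Weyl's law makes this possible. Let $M'=\{r\le1/8\}$.

**Lemma 5.2.** *For large $\lambda$ satisfying (5.3) and $F\in H^{-1}$ supported in $M'$, the Dirichlet solution of $(-\Delta_{g_0}-\lambda^2)v=F$ satisfies*
$$\lambda\|v\|_{H^1_h(M')}+\|\partial_\nu v\|_{L^2(\partial M)}\le C\|F\|_{H_h^{-1}}.$$

*Proof.* On the sum of the sectors with $m\le\lambda/3$, Lemma 5.1 shows that every eigenfrequency is at distance at least $c$ from $\lambda$. The spectral theorem gives $\lambda\|v\|_{H^1_h(M)}\le C\|F\|_{H^{-1}_h}$. Rellich's identity, with a vector field supported near $\partial M$, gives $\|\partial_\nu v\|_{L^2}\le C\lambda\|v\|_{H^1_h(M)}$.

On the sum of the other sectors, $l(l+n-2)/r^2\ge\frac32\lambda^2$ for $r\le\frac14$. The Dirichlet problem on this smaller ball is therefore coercive, and its solution has $H^1_h$ norm at most $C\lambda^{-2}\|F\|_{H^{-1}_h}$. By Agmon's estimate it is exponentially small in $H^1$ for $r\ge\frac16$. We cut it off in that region and remove the error with the global resolvent, which is polynomially bounded by (5.3). $\square$

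### 5.2. Proof of Theorem 1.2

*Step 1: the DN maps.* By Lemma 5.2 and duality, the $g_0$-solution with boundary value $f$ has $H^1_h(M')$ norm at most $C\|f\|_{L^2}$.

Let $g=(1+q)g_0$, with $q$ small and supported in $M'$. The weak form of the equation for $g$ is $(-\Delta_{g_0}-\lambda^2+\mathcal Q)u=0$. Here $\mathcal Q$ maps $H^1_h(M')$ to elements of $H_h^{-1}$ supported in $M'$, with norm at most $C\lambda^2\|q\|_\infty$. Suppose that $\lambda\|q\|_\infty$ is small. Then Lemma 5.2 and a Neumann series show that $\lambda^2\notin\operatorname{Spec}(-\Delta_g)$, and that
$$\|\Lambda_g^\lambda-\Lambda_{g_0}^\lambda\|_{L^2\to L^2}\le C\lambda^2\|q\|_\infty.\tag{5.4}$$

*Step 2: the lens data.* Put $\varrho=(\lambda^{-2}E_0)^{1/N}\le\lambda^{-1/N}$ and
$$q(x)=c_1\varrho^N\chi(x)\sin(x_2/\varrho),$$
where $\chi\ge0$ is a fixed cutoff near the origin with $\chi(0)=1$. Take $c_1>0$ small and $\lambda$ large. Then $g\in\mathcal M_{N,B,\delta,T}(g_0)$ for $\delta,T$ depending only on $g_0$, and (5.4) gives $E_\lambda(g,g_0)\le E_0$.

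Let $\gamma$ be the $x_1$-axis, $\ell$ its length, and $\varphi_t$ the geodesic flow of $g_0$ on $T^*M$. The difference of the two Hamilton fields is $O(\varrho^{N-1})$ in $C^0$ and $O(\varrho^{N-2})$ in $C^1$. Along $\gamma$ it equals $\frac12c_1\varrho^{N-1}\chi\,\partial_{\xi_2}$. Extend both metrics in the same way past $\partial M$. By Duhamel's formula, the trajectories with the initial data of $\gamma$ differ at time $\ell$ by
$$\tfrac12c_1\varrho^{N-1}\int\chi(\gamma(t))\,d\varphi_{\ell-t}(\partial_{\xi_2})\,dt+O(\varrho^{2N-3}).$$
The integrand consists of Cauchy data of normal Jacobi fields. If $\operatorname{supp}\chi$ is small, the integral is nonzero, and so it is transversal to the flow. Since $N\ge3$, the exit vectors differ by at least $c\varrho^{N-1}$. $\square$

## 6. Optimality of the remainder

In this section $c$ denotes a conformal factor on $\mathbb R^2$, and $P_c=-h^2\Delta-c$. The Helmholtz equation of the metric $c|dx|^2$ is $P_cu=0$. We write $\{u,v\}=\partial_1u\,\partial_2v-\partial_2u\,\partial_1v$.

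### 6.1. The Moutard identity

If $P_c\phi=P_cu=0$ on a disc, the form $*(\phi\,du-u\,d\phi)$ is closed. Let $\Omega_b(\phi,u)$ be its primitive vanishing at the point $b$.

**Lemma 6.1.** *For solutions $\phi,\phi',u$ and any base points $b,b'$,*
$$P_c\big(\phi\,\Omega_b(\phi',u)-\phi'\,\Omega_{b'}(\phi,u)\big)=-4h^2\{\phi,\phi'\}\,u.$$

*Proof.* For $\Omega=\Omega_b(\phi',u)$ we have $\nabla\phi\cdot\nabla\Omega=\phi'\{u,\phi\}+u\{\phi,\phi'\}$ and $\Delta\Omega=2\{u,\phi'\}$. Hence
$$P_c(\phi\Omega)=-2h^2\big(\{u,\phi\phi'\}+u\{\phi,\phi'\}\big).$$
Now exchange $\phi$ and $\phi'$ and subtract. $\square$

### 6.2. The background metric

Take $g_0=a(\varrho)^2d\varrho^2+\varrho^2d\theta^2$, where $a-1$ is a small positive multiple of a nonnegative bump function supported in $(0,1)$. Define $r$ by $dr/r=a\,d\varrho/\varrho$, with $r=\varrho$ for $\varrho\ge1$. Then $g_0=c_0(r)|dx|^2$, where $c_0$ is $C^1$-close to $1$ and equals $1$ for $r\ge1$. All circles about the origin are strictly convex, and $g_0$ is non-trapping.

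We label geodesics by $z=(p,\vartheta)$, the angular momentum and the polar angle at closest approach. For $0<p<1$, the outgoing $(+)$ and incoming $(-)$ halves of $\gamma_z$ are
$$\theta=\vartheta\pm\psi(r,p),\qquad\psi(r,p)=\int_0^{\arccos(p/\varrho)}a(p/\cos\alpha)\,d\alpha.$$
For $r\ge1$, with $\tau=\sqrt{r^2-p^2}$, this gives
$$\psi=\arccos(p/r)+\psi_0(p),\qquad\partial_p\psi=\psi_0'(p)-\tau^{-1},\qquad\partial_r\psi=\frac p{r\tau}.\tag{6.1}$$

The function $\psi_0$ tends to zero as $p\to0$ and is positive somewhere. Fix $p_0$ with $a_*:=\psi_0'(p_0)>0$; this choice does not depend on the small multiple above. If that multiple is small enough and $R$ is large enough, then for $p$ near $p_0$,
$$\partial_p\psi<-a_*\quad(r\le3),\qquad\partial_p\psi>\tfrac23a_*\quad(r\ge R-3),\tag{6.2}$$
and $\psi$ is close to $\pi/2$ for $r\ge R-3$. Put
$$M=\{r\le R\},\qquad M'=\{r\le R-1\},\qquad\mathcal A=\{R-2\le r\le R-1\}.$$
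Let $\chi_0$ be a radial cutoff, supported in the interior of $M'$ and equal to $1$ for $r\le R-2$.

### 6.3. Proof of Theorem 1.3

We may assume $\sigma<1$. Let $\chi\ge0$ be a cutoff with small support, positive at $(p_0,0)$. For $\beta\in\{0,a_*/2\}$, set
$$w(z)=k^{-L}\chi(z)e^{ik(\vartheta+\beta p)},\qquad k=\lfloor h^{-\iota}\rfloor.$$

The parameters are chosen in the following order. First comes a large integer $m$, depending on $K$ and $\sigma$, and then an integer $J$, fixed in Step 4. Next, $L$ is taken so large that the finitely many derivatives of $w$ needed in Steps 2 and 4 are bounded independently of $k$. Finally, $0<\iota<1/10$ is so small that $k^L\le h^{-\sigma/4}$. Note that $O(k^{-\infty})=O(h^\infty)$.

Constants $C$ may depend on all these choices, but not on $h$. Exponents denoted by $C_*$ are absolute.

*Step 1: solutions with fixed incoming part.* We consider real $c$ close to $c_0$, with $c-c_0$ supported in $M'$. If $P_{c_0}u=0$ in $M$, write $\|u\|=\|u\|_{C^1(M')}$ and
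$$u^c=u+\mathcal R_c((c-c_0)u).$$
Then $P_cu^c=0$, and $\|u^c\|\le Ch^{-C_*}\|u\|$ by (2.1). Along a smooth family $c_t$,
$$\partial_tu^{c_t}=\mathcal R_{c_t}(\dot c_t\,u^{c_t}).\tag{6.3}$$

Let $\phi_z^c$ be Gaussian beams of sufficiently high order on $\{r\le R+3\}$, along the $c$-geodesics with the incoming data of $\gamma_z$. We take their initial data independent of $c$ and equivariant under rotations. Using (2.1), we correct $\phi_z^{c_0}$ to an exact solution $u_z$. We claim that
$$\|u_z^c-\phi_z^c\|=O(h^J).\tag{6.4}$$

Let $\chi_1$ be a radial cutoff passing from $1$ to $0$ in $R+1<r<R+2$. Up to as high a power of $h$ as we wish,
$$P_c\big(\chi_1(\phi_z^c-\phi_z^{c_0})\big)=(c-c_0)u_z+F,\qquad F=[P_1,\chi_1](\phi_z^c-\phi_z^{c_0}),$$
where $P_1=-h^2\Delta-1$. The incoming parts of the two beams coincide in this region, so $F$ consists of outgoing beams. For $x\in M$, the phases $|x-y|+\Phi(y)$ in the free field $\mathcal R_1F(x)$ have radial $y$-derivatives with positive real part. Thus $\mathcal R_1F$ is negligible on $M$, and so is $\mathcal R_cF=\mathcal R_1F+\mathcal R_c((c-1)\mathcal R_1F)$. Applying $\mathcal R_c$ to the last display proves (6.4).

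*Step 2: the deformation.* Define
$$q(c)=\operatorname{Re}\Big(ih\int w\,\{u_z^c,\overline{u_z^c}\}\,dz\Big)=\operatorname{Re}\operatorname{curl}\int w\,h\operatorname{Im}\big(\overline{u_z^c}\,\nabla u_z^c\big)\,dz.$$
Increasing the order of the beams if necessary, we may replace $u_z^c$ by $\phi_z^c$ with error $O(h^J)$. The last integrand becomes
$$w\,h^{-1/2}e^{-2\operatorname{Im}\Phi/h}\big(|a|^2\operatorname{Re}\nabla\Phi+h\operatorname{Im}(\bar a\nabla a)\big),$$
where $a$ is now the amplitude of the beam.

For fixed $x$, the geodesics through $x$ form a regular curve $\alpha\mapsto z(x,\alpha)$, parametrised by their direction angle at $x$. As a function of $z$, $\operatorname{Im}\Phi$ vanishes on this curve and has positive transversal Hessian, since some normal Jacobi field is nonzero at $x$. Laplace's method with parameters gives, uniformly on $M'$,
$$q(c)=\tilde q(c)+O(h^J),\qquad\tilde q(c)(x)=\operatorname{Re}\sum_{j<J}h^j\int(\mathcal D_jw)(z(x,\alpha))\,d\alpha.\tag{6.5}$$
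Here $\mathcal D_j$ is a differential operator of order at most $2j+1$, with coefficients smooth in $(x,\alpha)$ and independent of $h$. The leading term of the current is a positive multiple of $(\cos\alpha,\sin\alpha)$. Hence the principal part of $\mathcal D_0$ is a nonzero real multiple of the derivative obtained by moving $x$ perpendicularly to that direction, with $\alpha$ fixed.

If $c$ depends smoothly on finitely many parameters, so does $\tilde q(c)$. Any fixed number of its derivatives is bounded, uniformly in $h$, in terms of finitely many derivatives of $c$ and $w$.

We define $c_1,\dots,c_m$ recursively by letting $jc_j$ be the Taylor coefficient of $t^{j-1}$ in
$$\chi_0\,\tilde q(c_0+tc_1+\dots+t^{j-1}c_{j-1}).$$
For large $L$, all $c_j$ are bounded in as high a $C^l$ norm as is required. The family $c(t)=\sum_{j=0}^mt^jc_j$ then satisfies
$$\dot c(t)=\chi_0\,q(c(t))+O(t^m+h^J),\qquad0\le t\le t_1:=h^{\sigma/2}.\tag{6.6}$$
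For small $h$, the metrics $g_t=c(t)|dx|^2$ lie in $\mathcal M_{N,B,1,T}(g_0)$, with $T$ depending only on $g_0$. From now on we write $u^t=u^{c(t)}$.

*Step 3: a triangular kernel.* Let
$$\mathcal K_t(x,y)=\int w(z)\,u_z^t(x)\overline{u_z^t(y)}\,dz,$$
and let $\mathcal K_t^\flat$ be the same integral formed with the beams. Call $(x,y)$ *admissible* if both points lie on one circle $r=\text{const}$ in $\mathcal A$, and in the same half $0\le\pm\theta\le\pi$. In this step and the next, an estimate for a kernel is meant at admissible pairs, and includes the derivatives $\nabla_x^i\nabla_y^j$ with $i,j\le1$. By (6.4), $\mathcal K_t-\mathcal K_t^\flat=O(h^{J-C_*})$.

Each half circle is crossed once, transversally. We use the angle $\theta_*$ and the angular momentum $p$ at the crossing as integration variables. The travel time in (3.1) cancels in the product of the beams. Thus $\mathcal K_t^\flat$ and its derivatives have the form
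$$h^{-5/2}\iint w(z(t,\theta_*,p))\,e^{ip(\theta_x-\theta_y)/h}\,\mathsf b\;d\theta_*\,dp,$$
where $\mathsf b$ has bounded derivatives in $t$ and $p$. In particular,
$$\partial_t^m\mathcal K_t^\flat=O(h^{-5/2}).\tag{6.7}$$

At $t=0$ we have $\vartheta=\theta_*\mp\psi(r,p)$, so the $p$-derivative of the total phase is
$$(\theta_x-\theta_y)/h+k(\beta\mp\partial_p\psi).$$
If $|\theta_x|\le|\theta_y|$, the two terms do not have opposite signs, and the second has modulus at least $ka_*/6$ by (6.2). Higher derivatives of the phase are $O(k)$. Repeated integration by parts gives
$$\mathcal K_0(x,y)=O(h^{J-C_*})\qquad\text{if }|\theta_x|\le|\theta_y|.\tag{6.8}$$

*Step 4: the DN map is almost constant.* Let $u$ be a real solution of $P_{c_0}u=0$. Let $b$ and $b'$ be points of $\mathcal A$ with polar angles $\pi$ and $0$, and set
$$v=\operatorname{Re}\frac1{4ih}\int w\,\Big(u_z^t\,\Omega_b(\overline{u_z^t},u^t)-\overline{u_z^t}\,\Omega_{b'}(u_z^t,u^t)\Big)dz.$$
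By Lemma 6.1, $P_{c(t)}v=q(c(t))\,u^t$.

To evaluate $v$ and $\nabla v$ at $x\in\mathcal A$, we go from each base point radially to the circle through $x$, and then along the half circle containing $x$. The beams vanish on the radial pieces. The first arc involves $\mathcal K_t(x,y)$ with $|\theta_x|\le|\theta_y|$. The second involves $\mathcal K_t(y,x)$ with $|\theta_y|\le|\theta_x|$. So (6.8) applies to both.

Let $\mathcal E(t)$ be the supremum of $|\mathcal K_t-\mathcal K_0|$ in the sense of Step 3. We conclude that
$$\|v\|_{C^1(\mathcal A)}\le Ch^{-C_*}(\mathcal E(t)+h^J)\|u\|.$$
Since $[P_{c(t)},\chi_0]$ is supported in $\mathcal A$, (6.6) gives
$$\dot c(t)u^t=P_{c(t)}(\chi_0v)+F,\qquad\|F\|_\infty\le Ch^{-C_*}(\mathcal E(t)+t^m+h^J)\|u\|,\tag{6.9}$$
with $F$ supported in $M'$. By (6.3), $\partial_tu^t=\chi_0v+\mathcal R_{c(t)}F$. Hence
$$\|\partial_tu^t\|_{C^1(\{R-2\le r\le R\})}\le Ch^{-C_*}(\mathcal E(t)+t^m+h^J)\|u\|.\tag{6.10}$$
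Both statements extend to complex $u$ by linearity. Applying (6.10) to the functions $u_z$ gives
$$\mathcal E(t)\le Ch^{-C_*}\int_0^t\big(\mathcal E(t')+t'^m+h^J\big)dt'.$$

Fix an integer $C_*\ge3$ for which all the preceding estimates hold, and put $t_0=h^{C_*}$ and $J=mC_*$. Gronwall's inequality gives $\mathcal E\le Ct_0^m$ on $[0,t_0]$.

To reach $t_1$ we use (6.7). The Taylor polynomial of degree $m-1$ of $\mathcal K_t^\flat-\mathcal K_0^\flat$ is $O(h^{-C_*}t_0^m)$ on $[0,t_0]$. Its $j$-th coefficient is therefore $O(h^{-C_*}t_0^{m-j})$. Using (6.7) again, we find
$$\mathcal E\le Ch^{-C_*}t_1^m\quad\text{on }[0,t_1].$$
Given $K'$, we choose $m$ large and integrate (6.10). This gives
$$\|u^t-u\|_{C^1(\{R-2\le r\le R\})}\le h^{K'}\|u\|,\qquad0\le t\le t_1.\tag{6.11}$$

Now let $u$ have Dirichlet value $f\in H^1(\partial M)$. By the assumption on $\lambda$, both $\|u\|$ and $\|\Lambda_{g_0}^\lambda f\|_{L^2}$ are bounded by an absolute power of $\lambda$ times $\|f\|_{H^1_h}$. By (6.11), the Cauchy data of $u^t$ are
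$$\big((I+T_1)f,\ (\Lambda_{g_0}^\lambda+T_2)f\big),$$
where $T_1:H^1_h\to H^1_h$ and $T_2:H^1_h\to L^2$ are smaller than any prescribed power of $h$, if $K'$ is large.

The Dirichlet problem for $g_t$ is thus solvable for all boundary values. By Green's formula and unique continuation, $\lambda^2$ is not an eigenvalue. Moreover,
$$\Lambda_{g_t}^\lambda-\Lambda_{g_0}^\lambda=(T_2-\Lambda_{g_0}^\lambda T_1)(I+T_1)^{-1}.$$
For both values of $\beta$, we obtain
$$E_\lambda(g_t,g_0)\le\lambda^{-K},\qquad0\le t\le t_1.\tag{6.12}$$

We also record a consequence of (6.9) at $t=0$. For any two solutions $u,u'$ of $P_{c_0}u=0$,
$$\int c_1uu'\,dx=O(h^{J-C_*})\|u\|\|u'\|.\tag{6.13}$$

*Step 5: the X-ray transform of $c_1$.* Let $k^{-L}Q(r)$ be the coefficient of $e^{ik\theta}$ in $c_1=\chi_0\tilde q(c_0)$. Along the curve $z(x,\cdot)$, the phase of $w$ is $k(\theta\mp\psi(r,p)+\beta p)$. By (6.2) it has no critical point for $r\le3$. This includes the point of closest approach, where $dp=0$ and $d\vartheta\ne0$. So $c_1=O(k^{-\infty})$ for $r\le3$.

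The conjugate term in (6.5) contributes $O(k^{-\infty})$ to $Q$. Therefore
$$Q(r)=k\sum_\pm\int e^{ik(\beta p'\mp\psi(r,p'))}b_\pm(r,p')\,dp'+O(k^{-\infty}),$$
with $b_\pm$ bounded in $C^\infty$ and supported in $2\le r\le R-1$.

In the Euclidean region, $\vartheta=\alpha-\pi/2\mp\psi_0(p)$. At fixed $\alpha$, the $p$-derivative of $\vartheta+\beta p$ is thus $\beta\mp\psi_0'\neq0$. By the description of $\mathcal D_0$, the functions $|b_\pm|$ are bounded below for $3\le r\le R-2$ and $p'$ near $p_0$.

Choose integers $l_\pm$ with $l_+-l_-=k$ and $p:=h(l_++l_-)/2=p_0+O(h)$. For smooth $\mathsf a(r)$, put
$$F_\pm[\mathsf a]=\int_2^RQ(r)e^{\pm ik\psi(r,p)}\mathsf a(r)\frac{r\,dr}\tau,\qquad F_\pm=F_\pm[1].$$
We apply stationary phase in $(r,p')$. For the term of $Q$ with the opposite label, the $r$-derivative of the phase does not vanish. For the term with the same label, (6.1) and (6.2) show that there is exactly one critical point. It has $p'=p$ and $r=r_\pm\in(3,R-3)$, where
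$$\tau(r_\pm)^{-1}=\psi_0'(p)\mp\beta.$$
The Hessian determinant there is $-(\partial_r\partial_p\psi)^2\ne0$. Hence, for $\mathsf a$ bounded in $C^\infty$,
$$C^{-1}\le|F_\pm|\le C,\qquad F_\pm[\mathsf a]=\mathsf a(r_\pm)F_\pm+O(k^{-1}).\tag{6.14}$$
The coefficient of $e^{ik\vartheta}$ in $\int_{\gamma_{(p,\vartheta)}}c_1/c_0$ is
$$k^{-L}(F_++F_-)+O(k^{-\infty}).\tag{6.15}$$

We compare this sum with (6.13). Let $y_l(r)e^{il\theta}$ be a separated solution of $P_{c_0}u=0$, with $y_l$ real. We normalise it so that $y_l=\operatorname{Re}(\omega_lH_l^{(1)}(\lambda r))$ for $r\ge1$, with $|\omega_l|=1$. For $l=l_\pm$, its norm is at most an absolute power of $\lambda$, as one sees by cutting it off in $r>2$ and using (2.1).

For $r\ge2$ and $hl$ near $p_0$, Debye's expansion [O] reads
$$H_l^{(1)}(\lambda r)=\Big(\frac{2h}{\pi\tau}\Big)^{1/2}\exp\Big(\frac ih\Sigma-\frac{i\pi}4+ihe_1+O(h^2)\Big),\qquad\Sigma=\tau-p\arccos(p/r).$$
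In this formula all functions are evaluated at $p=hl$, the function $e_1(r,p)$ is real and smooth, and the expansion may be differentiated in $r$. We have $\partial_p\Sigma=-\arccos(p/r)$ and $\partial_p^3\Sigma=p\tau^{-3}$. Expanding about the midpoint $p$ of $hl_-$ and $hl_+$ gives
$$y_{l_-}y_{l_+}=\frac h{2\pi\tau}\sum_\pm\omega^{\pm1}e^{\pm ik\psi(r,p)}\big(1\mp i\mu\tau^{-3}+O(h^2k^2)\big)+\cdots,\qquad\mu=\frac{ph^2k^3}{24}.$$
Here $|\omega|=1$, and $\omega$ does not depend on $\beta$. The omitted terms oscillate in $r$ at a frequency comparable to $\lambda$, so their integrals against $Q$ are $O(h^\infty)$.

Take $u=y_{l_-}e^{il_-\theta}$ and $u'=y_{l_+}e^{-il_+\theta}$ in (6.13). For large $m$, (6.14) yields
$$\omega F_+\big(1-i\mu(\psi_0'-\beta)^3\big)+\omega^{-1}F_-\big(1+i\mu(\psi_0'+\beta)^3\big)=O(h^2k^2).$$
Equivalently,
$$-F_-/F_+=\omega^2\big(1-i\mu(2\psi_0'^3+6\psi_0'\beta^2)\big)+O(h^2k^2).$$
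The values of the right side for $\beta=0$ and $\beta=a_*/2$ differ by at least $C^{-1}h^2k^3$. So one of them is at a comparable distance from $1$. We fix that value of $\beta$, and then
$$|F_++F_-|\ge C^{-1}h^2k^3.\tag{6.16}$$

*Step 6: the lens data.* By (6.15) and (6.16), there is a $g_0$-geodesic with angular momentum $p$ along which $|\int c_1/c_0|\ge C^{-1}h^2k^{-L}$. Keep its initial vector fixed. By (2.5), either its travel time or the polar angle of its exit point is a function $\Xi(t)$ with
$$|\Xi'(0)|\ge C^{-1}h^2k^{-L}\ge C^{-1}h^{2+\sigma/4}.$$
The derivative $\Xi^{(m)}$ is bounded. Taylor's formula and the equivalence of norms on polynomials of degree less than $m$ give
$$\max_{0\le t\le t_1}|\Xi(t)-\Xi(0)|\ge C^{-1}t_1|\Xi'(0)|-Ct_1^m\ge C^{-1}h^{2+3\sigma/4},$$
provided $m\sigma\ge6$. For a maximising $t$ and small $h$, we get $d_{\rm lens}(g_t,g_0)\ge\lambda^{-2-\sigma}$. Together with (6.12), this proves the theorem. $\square$
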